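\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{THM}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{DEF}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\Sn{{\mathbb S^{n}}}
\newcommand\cH{{\mathcal H}}
\newcommand\cP{{\mathcal P}}
\newcommand\cS{{\mathcal S}}
\newcommand\cD{{\mathcal D}}
\newcommand\cG{{\mathcal G}}
\newcommand\cJ{{\mathcal J}}
\newcommand\cL{{\mathcal L}}
\newcommand\K{{\mathcal K}}
\newcommand\e{\varepsilon}
\newcommand\Om{\Omega}
\newcommand\lam{\lambda}
\newcommand\Lam{\Lambda}
\newcommand\tL{{\widetilde\Lambda}}
\newcommand\tOm{{\widetilde\Omega}}
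\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator*{\osc}{osc}

\begin{document}
\title[Volume-preserving crystalline mean curvature flow]{Convergence and uniqueness for volume-preserving crystalline mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the volume-preserving curvature flow of non-convex sets with a reflection property, in any dimension and for every convex anisotropy and mobility with the matching symmetries. We construct a global solution that does not fatten and converges exponentially to a Wulff shape. For a class of mobilities that includes the natural one, and in particular for the isotropic flow, this solution is unique. The convergence follows from a {\L}ojasiewicz inequality for star-shaped sets whose constant depends neither on the smoothness nor on the ellipticity of the anisotropy.
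\end{abstract}
\maketitle

\section{Introduction}

A crystal that lowers its surface energy while keeping its mass can be modeled by sets $\Om_t\subset\R^N$, $N\ge2$, whose outer normal velocity is
\begin{equation}\label{model}\tag{M}
V=\psi(\nu)(\lam(t)-\kappa)\quad\text{on }\partial\Om_t,\qquad |\Om_t|=|\Om_0|.
\end{equation}
The anisotropy $\phi$ and the mobility $\psi$ are convex, positively one-homogeneous and positive away from the origin. They need not be even or differentiable. The vector $\nu$ is the outer unit normal, $\kappa$ is the first variation of
\[
P(E)=P_\phi(E):=\int_{\partial E}\phi(\nu)\,d\cH^{n},\qquad n:=N-1,
\]
and the multiplier $\lam=\Lam'$ is one of the unknowns. Among sets of given volume, $P$ is minimized exactly by the translated and rescaled copies of the Wulff shape $W=W_\phi:=\{x: x\cdot p\le\phi(p)\text{ for all }p\}$. We write
\[
\delta(E):=P(E)-I(|E|)\ge0,\qquad I(v):=N|W|^{1/N}v^{n/N},
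\]
and we fix $M$ such that $M^{-1}<\phi,\psi<M$ on the unit sphere $\Sn$.

\medskip

For convex sets and smooth elliptic $\phi$, the flow converges exponentially to a Wulff shape \cite{Hui87,And01}. For convex sets and crystalline $\phi$, convergence modulo time-dependent translations was proved in \cite{BCCN09}. Non-convex sets may change topology. This was ruled out by a reflection property, first for the isotropic flow in \cite{KK20}, and then for anisotropic flows by Kim, Kwon and Po\v z\'ar \cite{KKP22}. The latter obtained global solutions with $\Lam\in C^{1/2}$ when $\phi$ is $C^2$, when $\psi$ is $\phi$-regular, and, under the hypothesis that no fattening occurs, when $\phi$ is piecewise linear. They left open the convergence to a Wulff shape, and also uniqueness, even for the isotropic flow \cite[Remark 1.1]{KKP22}.

Since then, exponential convergence of flat flows from general data has been proved in the plane, for isotropic \cite{JMPS23}, smooth elliptic \cite{KK24} and crystalline \cite{Kim26} energies, and for the isotropic flow in $\R^3$ \cite{JMOS25}. The uniqueness results that we know of compare a weak solution with a regular one issued from regular data \cite{Lau22,JN22,Kim26}. For a general anisotropy in higher dimensions, Santilli \cite{San26} proved a qualitative bubbling theorem for sets whose curvature is almost constant in $L^{N-1}$ (see also \cite{DMMN18}), and he records that the convergence question of \cite{KKP22} is still open. Our aim is to settle that question with an exponential rate, to remove the restrictions on $(\phi,\psi)$ and the hypothesis on fattening, and to prove uniqueness.

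\medskip

Let $\cP\subset\Sn$ be a finite irreducible root system that spans $\R^N$ \cite{Hum90}. It is \emph{compatible} with $\phi$ and $\psi$ if both are invariant under the reflections across $p^\perp$, $p\in\cP$. As in \cite{KKP22}, we consider bounded open sets $\Om$ such that, for some $\rho>0$,
\begin{equation}\label{refl}
x\in\Om,\quad p\in\cP,\quad \rho<s<p\cdot x\qquad\Longrightarrow\qquad x-2(p\cdot x-s)p\in\Om,
\end{equation}
and
\begin{equation}\label{volume}
|\Om|>|B_{\K_*\rho}|,\qquad \K_*:=\tfrac83\,n\,(2n+4+\sigma),\qquad \sigma:=\max\{|x|: p\cdot x\le1\text{ for all }p\in\cP\}.
\end{equation}
The hypotheses of \cite{KKP22} imply these; see Appendix~\ref{app}.

Let $\cS_0(r,R)$ be the class of open sets $E$ with $B_r\subset E\subset B_R$ that are star-shaped with respect to every point of $B_r$, and let $\cS(r,R)$ be the class of their translates. Solutions of \eqref{model} are understood in the level set sense of Definition~\ref{def:sol}.

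\begin{THM}\label{THM:1}
Let $\Om_0\ne\emptyset$ be bounded and open. Suppose that either
\begin{itemize}
\item[(i)] $\cP$ is compatible with $\phi$ and $\psi$, and $\Om_0$ satisfies \eqref{refl}--\eqref{volume}; or
\item[(ii)] $\Om_0$ is convex.
\end{itemize}
Then \eqref{model} has a global non-fattening solution $((\Om_t)_{t\ge0},\Lam)$ with $\Lam\in H^1_{\rm loc}([0,\infty))$ and the following properties.
\begin{itemize}
\item[(a)] $\Om_t\in\cS(r,R)$ and $d_H(\partial\Om_t,\partial\Om_s)\le C|t-s|^{1/2}$ for all $s,t\ge0$. In case {\rm(i)}, $\Om_t$ belongs to $\cS_0(r,R)$ and satisfies \eqref{refl}.
\item[(b)] There is a Wulff shape $\Om_\infty=x_\infty+\ell W$ of volume $|\Om_0|$ such that
\[
d_H(\partial\Om_t,\partial\Om_\infty)+\delta(\Om_t)+\int_t^\infty\Big|\lam(s)-\frac n\ell\Big|^2ds\le Ce^{-t/C}\qquad\text{for all }t\ge0.
\]
\end{itemize}
The constants $r,R,C$ depend only on $N$, $M$, $|\Om_0|$ and, in case {\rm(ii)}, $\diam\Om_0$.
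\end{THM}

\begin{THM}\label{THM:2}
Suppose that $L\phi-\psi$ is convex for some $L\ge1$. Let $((\Om_t),\Lam)$ be a non-fattening solution of \eqref{model} on $[0,T)$ with $\Om_t\in\cS(r,R)$ and $\Lam\in H^1_{\rm loc}([0,T))$. Then every solution $((\tOm_t),\tL)$ with the same initial set satisfies
\[
\tL=\Lam\quad\text{and}\quad\Om_t\subset\tOm_t\subset\overline{\Om_t}\qquad\text{on }[0,T).
\]
In particular, the solution in Theorem~\ref{THM:1} is unique.
\end{THM}

Here $\tL$ is only assumed to be continuous, and the competing solution is allowed to fatten. The condition on $\psi$ holds for every $\phi$ if $\psi=\phi$.

We call $\phi$ \emph{elliptic} if it is $C^\infty$ away from the origin and $D^2\phi(p)>0$ on $p^\perp$. For a smooth set $E$ we then put
\[
d\mu:=\phi(\nu)\,d\cH^n,\qquad \cD(E,\lam):=\int_{\partial E}(\kappa-\lam)^2\,d\mu .
\]
The decay in Theorem~\ref{THM:1} comes from the following {\L}ojasiewicz inequality, which needs no symmetry.

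\begin{THM}\label{THM:3}
There is $C=C(N,M,r,R)$ such that $\delta(E)\le C\,\cD(E,\lam)$ for every elliptic $\phi$, every smooth $E\in\cS(r,R)$ and every $\lam\in\R$.
\end{THM}

A sharp stability estimate for the anisotropic Alexandrov theorem was recently proved in \cite{GdSP26}. Its constant depends on the ellipticity of $\phi$ and on the $C^{1,1}$ regularity of $\partial E$, and both degenerate in the crystalline limit.

\begin{remark}\label{rem:intro}$\,$
\begin{itemize}
\item[1.] Part (a) of Theorem~\ref{THM:1} contains the local graph property in \cite[Theorem 1]{KKP22}, and $H^1_{\rm loc}\subset C^{1/2}_{\rm loc}$.
\item[2.] Without any symmetry, every $\Om_0\in\cS(r,R)$ has a solution as in Theorem~\ref{THM:2} for a short time; see Remark~\ref{rem:local}.
\item[3.] We do not prove uniqueness for mobilities other than those in Theorem~\ref{THM:2}. Nor do we prove global results for non-convex sets without symmetry of $\phi$ and $\psi$.
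\end{itemize}
\end{remark}

\begin{ex}
Let $N=3$, let $\phi=\psi=\|\cdot\|_1$, and let $\cP$ be the root system of the cube. The union of the cube $\{\|x\|_\infty<1\}$ and the octahedron $\{\|x-a\|_1<2\}$ satisfies \eqref{refl} for $\rho>|a|$, because each of the two does. For small $a$ this non-convex set therefore has a unique flow, which converges exponentially to a cube.
\end{ex}

\textbf{Outline of the paper.}
Section~\ref{sec:geo} shows that \eqref{refl}--\eqref{volume} imply star-shapedness with respect to a ball. Section~\ref{sec:level} defines solutions. In Section~\ref{sec:pre} we show that star-shapedness persists for a short time under any integrable forcing, and that this excludes fattening. Theorems~\ref{THM:3}, \ref{THM:1} and~\ref{THM:2} are proved in Sections~\ref{sec:loj}, \ref{sec:exi} and~\ref{sec:uni}. Unless stated otherwise, $C$ depends only on $N,M,r,R$.

\section{Root systems and star-shaped sets}\label{sec:geo}

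A set belongs to $\cS_0(r,R)$ if and only if it has the form $E=\{\gamma<1\}$, where the \emph{gauge} $\gamma$ is positively one-homogeneous, $r^{-1}$-Lipschitz and at least $|x|/R$. In that case
\begin{equation}\label{eqn:gauge}
x\cdot\nu=|D\gamma|^{-1}\ge r\quad\text{a.e. on }\partial E,\qquad P(E)=\int_{\Sn}\phi(D\gamma)\,\gamma^{-N}\le C.
\end{equation}
These sets have uniform interior and exterior cones. Hence
\begin{equation}\label{eqn:haus}
\min\{1,d_H(\partial E,\partial F)\}^N\le C|E\triangle F|\qquad\text{for }E,F\in\cS(r,R).
\end{equation}
Convergence in $\cS(r,R)$ will mean convergence in $L^1$. Every bounded sequence has a convergent subsequence, by the Arzel\`a--Ascoli theorem applied to the gauges.

\begin{thm}\label{thm:star}
Let $\Om$ be a bounded open set satisfying \eqref{refl}--\eqref{volume}, and let $|B_{R_0}|=|\Om|$. Then $\Om\in\cS_0\big(R_0/(2n\K_*),\K_*R_0\big)$.
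\end{thm}

Let $G$ be the reflection group of $\cP$. If a finite group acts orthogonally, irreducibly and nontrivially on $\R^d$, then $f(g)=g\alpha\cdot x$ has mean $0$ and mean square $|\alpha|^2|x|^2/d$. Averaging $(|\alpha||x|-f)(f-\min f)\ge0$ gives
\begin{equation}\label{eqn:orbit}
\min_g\, g\alpha\cdot x\le-|\alpha||x|/d .
\end{equation}
The formula for the mean square also shows that $1\le\sigma\le\sqrt N$.

\begin{lem}\label{lem:root}
Let $\tau>0$ and $|x|>(2n+1)\tau$. Let $\nu$ be a unit vector such that $p\cdot\nu\ge0$ for every $p\in\cP$ with $p\cdot x>\tau$. Then $x\cdot\nu\ge|x|/(2n)-\tau$.
\end{lem}

\begin{proof}
Since $\cP=-\cP$, the hypothesis says that
\begin{equation}\label{eqn:adm}
p\in\cP,\quad p\cdot\nu>0\qquad\Longrightarrow\qquad p\cdot x\ge-\tau.
\end{equation}
Write $\nu=\sum c_i\nu_i$, where $c_i>0$ and the $\nu_i$ are unit vectors on edges of a closed chamber containing $\nu$. Each root has one sign on the chamber, so each $\nu_i$ satisfies \eqref{eqn:adm}. As $\sum c_i\ge1$, we may assume that $\nu$ lies on an edge. It is then orthogonal to all simple roots but one, $\alpha$, and $\alpha\cdot\nu>0$.

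The other simple roots generate a subgroup $G'\subset G$. It is a product of irreducible reflection groups acting on the summands of an orthogonal decomposition $\nu^\perp=\bigoplus V_j$. The Coxeter graph of $\cP$ is connected, so each $V_j$ contains a simple root whose inner product with $\alpha$ is at most $-1/2$. Thus the projection of $\alpha$ on each $V_j$ has length at least $1/2$, and $\alpha\cdot\nu\le\sqrt3/2$. Let $x'$ be the projection of $x$ on $\nu^\perp$. We use \eqref{eqn:adm} for the roots $g\alpha$, $g\in G'$, and \eqref{eqn:orbit} in each $V_j$, and obtain
\[
|x'|\le2n\big(\tau+(\alpha\cdot\nu)\,x\cdot\nu\big).
\]
If $x\cdot\nu\ge0$, then $|x|\le2n\tau+\sqrt{3n^2+1}\;x\cdot\nu\le2n(\tau+x\cdot\nu)$, as claimed. If $x\cdot\nu<0$, choose $p\in\cP$ with $p\cdot\nu\ge1/\sigma$. The $G'$-orbit of $p$ has mean $(p\cdot\nu)\nu$, so \eqref{eqn:adm} gives $|x\cdot\nu|\le\sigma\tau$. Then $|x|^2\le(4n^2+N)\tau^2$, contrary to the hypothesis.
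\end{proof}

\textbf{Proof of Theorem~\ref{thm:star}.}
For $A\subset\cP$ let $\cone A$ be the closed convex cone generated by $A$. As in \cite[Lemma 2.6]{KKP22},
\begin{equation}\label{eqn:move}
x\in\Om,\quad x-y\in\cone A,\quad \min\{p\cdot x,\,p\cdot y\}>\rho\ \text{ for all }p\in A\qquad\Longrightarrow\qquad y\in\Om.
\end{equation}
Indeed, one can go from $x$ to $y$ by small steps in the directions of $-A$ while staying close to the segment $[x,y]$, and \eqref{refl} applies to each step.

Let $d:=\dist(\cdot,\Om^c)$ and $R_1:=\sup_\Om|x|\ge R_0>\K_*\rho$. Take $x\in\Om$ with $|x|>\K_*\rho$, and note that $\K_*>4(2n+1)$. Put $A:=\{p\in\cP:p\cdot x>4\rho\}$, and let $y$ be a point of $\Om^c$ nearest to $x/4$. For $p\in A$ we have $p\cdot y\ge p\cdot x/4>\rho$. Otherwise, for $\max\{\rho,p\cdot y\}<s<p\cdot x/4$, the mirror image of $y$ in $\{z:p\cdot z=s\}$ would be a nearer point of $\Om^c$. By \eqref{eqn:move}, $x-y\notin\cone A$. So there is a unit vector $\nu$ with $p\cdot\nu\ge0$ on $A$ and $(x-y)\cdot\nu<0$. Lemma~\ref{lem:root} with $\tau=4\rho$ yields
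\[
d(x/4)\ge(y-x/4)\cdot\nu\ge\tfrac34\,x\cdot\nu\ge\frac{3|x|}{8n}-3\rho .
\]

Next we move this ball to the origin, following \cite[Proposition 2.10]{KKP22}. By \eqref{refl}, if a ball in $\Om$ has center $c$ and $\rho<s<p\cdot c$, then its mirror image in $\{z:p\cdot z=s\}$ also lies in $\Om$. The new center has smaller norm. Therefore a maximum point $c$ of $d$ of least norm satisfies $p\cdot c\le\rho$ for all $p\in\cP$, and $|c|\le\sigma\rho$. Letting $|x|\to R_1$ and using $\rho<R_1/\K_*$, we get
\[
R_0\ge d(0)\ge\frac{3R_1}{8n}-(3+\sigma)\rho\ge\frac{(2n+1)R_1}{\K_*}>(2n+1)\rho .
\]
In particular $R_1\le\K_*R_0$.

Finally let $y\notin\Om$, $|a|<R_0/(2n\K_*)$ and $A:=\{p\in\cP:p\cdot y>\rho\}$. By Lemma~\ref{lem:root}, each unit vector $\nu$ with $p\cdot\nu\ge0$ on $A$ satisfies $y\cdot\nu\ge d(0)/(2n)-\rho>|a|$. Hence $y-a\in\cone A$, and \eqref{eqn:move} shows that $y+t(y-a)\notin\Om$ for small $t>0$. Since $\Om^c$ is closed, this extends to all $t>0$. Thus $\Om$ is star-shaped with respect to $a$.
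\hfill$\Box$

\section{Level set solutions}\label{sec:level}

Choose smooth, conjugation-invariant probability densities $\varrho_k$ on $O(N)$ that concentrate at the identity. For a one-homogeneous function $f$ put $f^{[k]}(x):=\int f(Ox)\varrho_k(O)\,dO$, and define
\[
\phi_k:=\phi^{[k]}+|\cdot|/k,\qquad\psi_k:=\psi^{[k]}+|\cdot|/k .
\]
These functions are elliptic and converge to $\phi$ and $\psi$. They inherit the reflection symmetries, the convexity of $L\phi-\psi$ and, for large $k$, the bounds by $M$. Objects associated with $\phi_k$ carry the index $k$.

Let $u_0$ be the signed distance to $\partial\Om_0$, positive inside and truncated from below at $-1$. For $\Lam\in C^1$ with $\Lam(0)=0$, let $u_k^\Lam$ be the viscosity solution \cite{CGG91,Gig06} of
\begin{equation}\label{eqn:level}
u_t=\psi_k(-Du)\big(-\dv D\phi_k(-Du)+\Lam'\big),\qquad u(\cdot,0)=u_0.
\end{equation}
We use the convolutions of \cite{KK20} and \cite[Lemma B.2]{KKP22}. If $u$ solves the equation with forcing $\Lam'$ and $b\in C^1$, then
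\begin{equation}\label{eqn:conv}
\min_{y\in W_{\psi_k}}u(x+b(t)y,t)\quad(b>0),\qquad\qquad\max_{y\in W_{\psi_k}}u(x+b(t)y,t)\quad(b<0)
\end{equation}
are respectively a supersolution and a subsolution with forcing $\Lam'-b'$. By comparison, $u^\Lam_k$ is $1$-Lipschitz in $x$, and
\begin{equation}\label{eqn:equi}
|u_k^\Lam-u_k^{\tL}|(x,t)\le M\max_{[0,t]}|\Lam-\tL|,\qquad
|u_k^\Lam(x,t)-u_k^\Lam(x,s)|\le C\Big(|t-s|^{1/2}+\osc_{[s,t]}\Lam\Big).
\end{equation}
The first bound follows from \eqref{eqn:conv}. It reduces the second to the case $\Lam=0$, where shrinking Wulff shapes are barriers. By comparison with half-spaces, on a bounded time interval $u_k^\Lam=-1$ outside a ball independent of $k$.

By \eqref{eqn:equi} and a diagonal argument we can fix one subsequence of $k$ with the following property. For each continuous $\Lam$ with $\Lam(0)=0$ there is a function $u^\Lam$ such that $u_k^{\Lam_k}\to u^\Lam$ locally uniformly whenever $\Lam_k\to\Lam$ locally uniformly. The bounds \eqref{eqn:equi} hold for $u^\Lam$.

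\begin{DEF}\label{def:sol}
A \emph{solution} of \eqref{model} consists of a continuous function $\Lam$ with $\Lam(0)=0$ and measurable sets $\Om_t$ such that
\[
\{u^\Lam(\cdot,t)>0\}\subset\Om_t\subset\{u^\Lam(\cdot,t)\ge0\}\quad\text{and}\quad|\Om_t|=|\Om_0|\qquad\text{for all }t.
\]
A function $v$ \emph{describes} an open set $E$ if $\{v>0\}=E$ and $\{v\ge0\}=\overline E$. The solution is \emph{non-fattening} if $u^\Lam(\cdot,t)$ describes $\Om_t$ for all $t$.
\end{DEF}

\begin{remark}
By the known stability theorems, $u^\Lam$ does not depend on the subsequence and is the usual level set solution in each of these cases: $\phi\in C^2(\R^N\setminus\{0\})$ \cite{CGG91}; $\phi$ is piecewise linear \cite[Section 4]{GP20}; $\phi$ and $\psi$ are even \cite[Section 5]{CMNP19}. These references treat regular $\Lam$. By \eqref{eqn:equi}, the extension to continuous $\Lam$ is the one used in \cite[Theorem 3.6, Proposition 7.1]{KKP22}. For any other pair $(\phi,\psi)$, our results hold for each choice of the subsequence. The proofs below do not use these identifications.
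\end{remark}

A \emph{smooth flow} with forcing $\lam$ is a smooth family of smooth bounded open sets with $V=\psi(\nu)(\lam-\kappa)$. Limits of smooth flows are barriers for $u^{\tL}$, even if their forcing is not $\tL'$.

\begin{lem}\label{lem:barrier}
Let $E^k_t$, $t_0\le t\le t_1$, be smooth flows for $(\phi_k,\psi_k)$ with forcing $\Lam_k'$. Suppose that $\Lam_k\to\Lam$ uniformly and that $E^k_{t_i}\to E_i$ in $\cS(r,R)$ for $i=0,1$. Let $u=u^\tL$, and let $b$ differ from $\tL-\Lam$ by a constant.
\begin{itemize}
\item[(a)] If $b\ge0$ on $[t_0,t_1]$ and $u(\cdot,t_0)>0$ on $\overline{E_0}+b(t_0)W_\psi$, then $u(\cdot,t_1)>0$ on $\overline{E_1}+b(t_1)W_\psi$.
\item[(b)] If $b\le0$ on $[t_0,t_1]$ and $u(\cdot,t_0)<0$ on $E_0^c+b(t_0)W_\psi$, then $u(\cdot,t_1)<0$ on $E_1^c+b(t_1)W_\psi$.
\end{itemize}
\end{lem}

\begin{proof}
For (a), take smooth $\tL_k\to\tL$ and constants $c_k$ such that $b_k:=\tL_k-\Lam_k+c_k$ is positive and converges to $b$. The minimum $v_k$ in \eqref{eqn:conv}, formed with $u_k^{\tL_k}$ and $b_k$, is a supersolution with forcing $\Lam_k'$. There is $c>0$ such that $v_k(\cdot,t_0)>c$ on $\overline{E^k_{t_0}}$ for all large $k$. Comparison with the smooth flow gives $v_k(\cdot,t_1)\ge c$ on $\overline{E^k_{t_1}}$, and we let $k\to\infty$. For (b) we use the maximum in \eqref{eqn:conv}, and the fact that $u=-1$ outside a ball.
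\end{proof}

\section{Short-time preservation of star-shapedness}\label{sec:pre}

Until Proposition~\ref{prop:fat}, $\phi$ and $\psi$ are elliptic. On a smooth boundary, $\nabla$ and $\dv$ are tangential, and we write
\[
h:=x\cdot\nu,\qquad z:=D\phi(\nu),\qquad A:=D^2\phi(\nu),\qquad B:=\nabla\nu .
\]
The functions $\phi,\psi$ and their derivatives are evaluated at $\nu$. Integrals without a specified measure are taken with respect to $\cH^n$. The eigenvalues $\kappa_1,\dots,\kappa_n$ of $AB$ are real and their sum is $\kappa$. We put $Q:=\sum\kappa_i^2\ge\kappa^2/n$.

A normal variation of speed $w$ changes $\nu$ by $-\nabla w$ and $\kappa$ by $-\cJ w$, where $\cJ w:=\dv(A\nabla w)+\tr(AB^2)w$. Hence, if smooth flows $E^s_t$ with the same forcing depend smoothly on a parameter $s$, their normal velocity $w$ with respect to $s$ solves
\[
\cL w:=D_tw-\psi\,\cJ w+(\lam-\kappa)D\psi\cdot\nabla w=0 .
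\]
Here $D_t$ is the time derivative along normal trajectories.

\begin{prop}\label{prop:short}
There is $c_0=c_0(r,R)>0$, depending also on $N$ and $M$, with the following property. Let $E\in\cS_0(r,R)$ and $\lam$ be smooth, with $\int_{t_0}^{t_1}(1+|\lam|)\,dt\le c_0$. Then the smooth flow with $E_{t_0}=E$ exists on $[t_0,t_1]$ and stays in $\cS_0(r/(4M^2),2R)$. Moreover, every solution of $\cL w=0$ satisfies $|w|\le(4R/r)\max|w(\cdot,t_0)|$.
\end{prop}

The proof applies the maximum principle to $h$, as is customary for star-shaped mean curvature flow \cite{Smo98}. We subtract a multiple of $\phi(\nu)$ to absorb the curvature term. The integral identities in the next lemma are the anisotropic forms of those of Minkowski and Jellett.

\begin{lem}\label{lem:id}
Along a smooth flow, $\cL h=\psi(\lam-2\kappa)$ and $\cL\phi=-\psi Q$. For every smooth bounded set $E$,
\begin{equation}\label{eqn:mink}
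\int_{\partial E}\kappa h=nP(E),\qquad\int_{\partial E}Qh=\int_{\partial E}\big(\kappa^2h-(n-1)\kappa\phi\big).
\end{equation}
\end{lem}

\begin{proof}
Translations and dilations give $\cJ(a\cdot\nu)=a\cdot\nabla\kappa$ for $a\in\R^N$, and $\cJ h=\kappa+x\cdot\nabla\kappa$. For a smooth one-homogeneous $f$, the chain rule and $f=Df\cdot\nu$ then give
\begin{equation}\label{eqn:Jf}
\cJ f(\nu)=\tr(AB\,D^2\!f\,B)+Df\cdot\nabla\kappa .
\end{equation}
The formulas for $\cL h$ and $\cL\phi$ follow from these and from
\begin{gather*}
D_th=V-x\cdot\nabla V,\qquad D_t\phi=-z\cdot\nabla V,\qquad\nabla h=Bx,\qquad\nabla\phi=Bz,\\
\nabla V=(\lam-\kappa)B\,D\psi-\psi\nabla\kappa,
\end{gather*}
where $B\nu=0$. The field $Y:=\phi x-hz$ is tangent, and $\dv Y=n\phi-\kappa h$. This proves the first identity in \eqref{eqn:mink}. The symmetry $\int h\cJ\phi=\int\phi\cJ h$ reads $\int Qh=\int(\kappa\phi+Y\cdot\nabla\kappa)$, and an integration by parts proves the second.
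\end{proof}

Since $\int h=N|E|$, the first identity implies
\begin{equation}\label{eqn:lam}
\big|\lam N|E|-nP(E)\big|\le C\,\cD(E,\lam)^{1/2}\qquad\text{for smooth }E\in\cS(r,R).
\end{equation}

\textbf{Proof of Proposition~\ref{prop:short}.}
At a boundary point farthest from the origin, $\kappa\ge0$ and $V\le M|\lam|$. So $E_t\subset B_{2R}$ if $Mc_0\le R$. Put
\[
b(t):=\frac r{2M}-M^2\int_{t_0}^t\Big(|\lam|+\frac{4nM}r\Big)dt',
\]
and take $c_0$ so small that $b\ge r/(4M)$. By Lemma~\ref{lem:id},
\[
\cL(h-b\phi)=\psi(\lam-2\kappa+bQ)-b'\phi\ge\psi(\lam-n/b)-b'\phi\ge0 .
\]
At time $t_0$ we have $h-b\phi\ge r/2$. The maximum principle gives $h\ge b\phi\ge r/(4M^2)$ and $|w|\le\frac2r(h-b\phi)\max|w(\cdot,t_0)|$, as long as the flow is smooth. The radial function of $E_t$ therefore solves a uniformly parabolic quasilinear equation and has bounded gradient. The gradient H\"older estimate and the Schauder estimates \cite{Lie96} continue the flow up to $t_1$.
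\hfill$\Box$

\medskip

We now return to general $\phi$ and $\psi$.

\begin{prop}\label{prop:fat}
Let $E^k_t$, $t_0\le t\le t_1$, be smooth flows for $(\phi_k,\psi_k)$ with forcing $\Lam_k'$. Suppose that $\Lam_k\to\Lam$ uniformly, that $\int_{t_0}^{t_1}(1+|\Lam_k'|)\,dt\le c_0(r/2,2R)$, and that $E^k_{t_0}$ converges in $\cS(r,R)$ to a set described by $u^\Lam(\cdot,t_0)$. Then $E^k_{t_1}$ converges to a set described by $u^\Lam(\cdot,t_1)$.
\end{prop}

\begin{proof}
It suffices to show that $u^\Lam(\cdot,t_1)$ describes every subsequential limit $F$ of $E^k_{t_1}$. Dilate $E^k_{t_0}$ about its center by a factor $s\in[1/2,2]$, and let $E^{k,s}_t$ be the resulting flow with forcing $\Lam_k'$. By the bound on $w$ in Proposition~\ref{prop:short}, the gauges of $E^{k,s}_{t_1}$ and $E^k_{t_1}$ differ by at most $C|1-s|$ on $\Sn$. Apply Lemma~\ref{lem:barrier} with $\tL=\Lam$ and $b=0$ along a further subsequence, using (a) if $s<1$ and (b) if $s>1$. Letting $s\to1$, we find that $u^\Lam(\cdot,t_1)$ is positive in $F$ and negative outside $\overline F$. By continuity it vanishes on $\partial F$.
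\end{proof}

\section{The {\L}ojasiewicz inequality}\label{sec:loj}

Here we prove Theorem~\ref{THM:3}, and $\phi$ is elliptic throughout. Let $\phi^\circ$ be the gauge of $W$. For $a\in\R^N$ we define, on the boundary of a set,
\[
G_a:=\phi^\circ(x-a),\qquad H_a:=\frac{(x-a)\cdot\nu}{\phi(\nu)},\qquad\text{so that}\quad-M^2G_a\le H_a\le G_a .
\]
The idea is to pass to a small inner parallel set. If the curvature is almost constant, this set has almost the same deficit after rescaling. On the other hand, the \emph{unscaled} quantity $G_a-H_a$ can only decrease on the way back to $\partial E$. This gains a small factor, provided that the deficit controls $G_a-H_a$ linearly.

\subsection{Stability in the Wulff inequality}
The next estimate is a version for bounded sets of the strong isoperimetric inequality of \cite{FJ14}. That inequality was extended with the sharp exponent to elliptic and to piecewise linear anisotropies in \cite{Neu16,DeM24}. We need a constant that is uniform in $\phi$, and we obtain it from the transport and trace argument of \cite{FMP10}.

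\begin{prop}\label{prop:wulff}
Let $F$ have finite perimeter, $|F|=|W|$ and $\diam F\le D$. There is $a\in\R^N$ such that
\[
\int_{\partial^*F}\big((H_a-1)^2+G_a-H_a\big)\,d\mu\le C(N,M,D)\,\delta(F).
\]
\end{prop}

\begin{proof}
We may assume that $F\subset\overline B_D$ and that $\delta:=\delta(F)$ is positive and small. The other cases follow from Wulff's theorem and from the boundedness of the integrand for $a=0$.

\emph{Step 1.} By the Brenier--McCann theorem (see \cite{McC97,FMP10}) there is a convex function $\varphi$ on $\R^N$ with $D\varphi\in W$ a.e., whose pointwise Hessian has determinant $1$ a.e. in $F$. For symmetric matrices $X\ge0$ let $\omega(X):=\min\{|X-\mathrm{Id}|,|X-\mathrm{Id}|^2\}$. If $\det X=1$, then $\tr X-N=\sum(\xi_i-1-\log\xi_i)$ in terms of the eigenvalues. So for $C=C(N)$ large, the function $(\omega(X)-C(\tr X-N))_+$ is bounded, continuous, and zero when $\det X=1$.

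Let $T:\R^N\to W$ be a mollification of $D\varphi$, and put $b:=1-T\cdot\nu/\phi(\nu)\ge0$. The divergence theorem gives $\int_F(\dv T-N)\,dx+\int_{\partial^*F}b\,d\mu=\delta$. By dominated convergence, a sufficiently fine mollification satisfies
\begin{equation}\label{eqn:T}
\int_F\omega(DT)\,dx+\int_{\partial^*F}b\,d\mu\le C\delta .
\end{equation}

\emph{Step 2.} Let $v\ge0$ be locally Lipschitz, with $|F\cap\{v>0\}|\le|F|/2$. We claim that
\begin{equation}\label{eqn:trace}
\int_Fv\,dx+\int_{\partial^*F}v\,d\mu\le C\int_F|Dv|\,dx+C\delta\max_{\overline B_D}v .
\end{equation}
For a.e. $t>0$ the set $U=F\cap\{v>t\}$ satisfies $P(U)+P(F\setminus U)\le P(F)+2M\cH^n(F\cap\{v=t\})$. The Wulff inequality gives $P(F\setminus U)\ge N|W|-N|U|$ and $N|U|\le2^{-1/N}P(U)$. Thus
\[
(1-2^{-1/N})P(U)\le\delta+2M\cH^n(F\cap\{v=t\}).
\]
Both $|U|$ and $\mu(\partial^*F\cap\{v>t\})$ are at most $P(U)$, so integration in $t$ proves \eqref{eqn:trace}.

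Choose $a$ so that each component of $f:=x-a-T$ has median zero on $F$. Then $|f|\le C$ on $\overline B_D$, and there $|f||Df|\le\e|f|^2+C_\e\,\omega(DT)$ for every $\e>0$. We apply \eqref{eqn:trace} to the functions $(f_i)_\pm^2$, sum, and absorb the term $\e\int_F|f|^2$. With \eqref{eqn:T} this gives $\int_{\partial^*F}|f|^2d\mu\le C\delta$. Since $1-b\le\phi^\circ(T)\le1$, we have $|G_a-1|+|H_a-1|\le C|f|+2b$. As $b$ is bounded,
\begin{equation}\label{eqn:L2}
\int_{\partial^*F}\big((G_a-1)^2+(H_a-1)^2\big)\,d\mu\le C\delta .
\end{equation}

\emph{Step 3.} Translate so that $a=0$. The field $x\max\{\phi^\circ,\frac12\}^{-N}$ has divergence $N2^N\chi_{W/2}$. Its normal component, divided by $\phi(\nu)$, equals $H_0-N(G_0-1)+O((G_0-1)^2+(H_0-1)^2)$. Since $\int H_0\,d\mu=N|W|$, we obtain
\[
\int_{\partial^*F}(G_0-1)\,d\mu=2^N\big|\tfrac12W\setminus F\big|+O(\delta).
\]
The left side is $O(\sqrt\delta)$ by \eqref{eqn:L2}, so $F$ fills more than half of $\frac12W$. The relative isoperimetric inequality in $\frac12W$ and \eqref{eqn:L2} now give $|\frac12W\setminus F|\le C\mu(\{G_0\le\frac12\})\le C\delta$. Finally, $\int(G_0-H_0)\,d\mu=\int(G_0-1)\,d\mu+\delta\le C\delta$.
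\end{proof}

\subsection{Inner parallel sets}
We use the normal coordinates of Montiel and Ros \cite{MR91}, which were applied to almost constant curvature in \cite{JN23,San26}. For a smooth bounded set $E$ let
\[
d(y):=\min_{x\notin E}\phi^\circ(x-y),\qquad F_s:=\{d>s\},\qquad\tau(x):=\max\{t\ge0:d(x-tz(x))=t\}\quad(x\in\partial E).
\]
Then $F_s+sW\subset E$. The map $(x,t)\mapsto x-tz(x)$ is injective on $\{0<t<\tau(x)\}$ and covers $E$ up to a null set. Its Jacobian with respect to $d\mu\,dt$ is $J(x,t):=\prod(1-t\kappa_i)$, and all factors are nonnegative. We set $J=0$ for $t\ge\tau(x)$. By the inequality of arithmetic and geometric means,
\begin{equation}\label{eqn:amgm}
0\le J\le\bar J:=(1-t+te)_+^n,\qquad\text{where }e:=1-\kappa/n .
\end{equation}
At a.e. image point, $Dd(x-tz)=-\nu(x)/\phi(\nu(x))$. The coarea formula therefore shows that, for a.e. $s$ and all continuous $f$,
\begin{equation}\label{eqn:coarea}
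\int_{\partial^*F_s}f(y,\nu)\,d\mu=\int_{\partial E}f(x-sz,\nu)\,J(x,s)\,d\mu .
\end{equation}
We first work with the larger quantity $\cD^+(E,\lam):=\cD(E,\lam)+\int_{\partial E}\kappa_-^n\,d\mu$, where $\kappa_-=\max\{-\kappa,0\}$.

\begin{prop}\label{prop:small}
There are $\delta_0,C>0$, depending only on $N,M,D$, such that $\delta(E)\le C\cD^+(E,\lam)$ for every $\lam$ and every smooth $E$ with $|E|=|W|$, $\diam E\le D$ and $\delta(E)\le\delta_0$.
\end{prop}

\begin{proof}
Write $\delta=\delta(E)$, so that $P(E)=N|W|+\delta$. We may assume that $\cD^+\le\delta\le1$. Put $\e:=(\delta\cD^+)^{1/2}+\delta^{3/2}\le2\delta$.

\emph{Step 1.} Let $H=H_a$ be given by Proposition~\ref{prop:wulff} for $E$. We have $\int H\,d\mu=N|W|$ and, by \eqref{eqn:mink}, $\int\kappa H\,d\mu=nP(E)$. Hence $|\lam-n|\le C(\delta+\sqrt{\cD^+})$ and $\int eH\,d\mu=-\delta$. It follows that $\int e^2d\mu\le C(\cD^++\delta^2)$ and $\delta+\int e\,d\mu=\int e(1-H)\,d\mu$. By the Cauchy--Schwarz inequality,
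\begin{equation}\label{eqn:e}
\int(e^2+\kappa_-^n)\,d\mu+\Big|\delta+\int e\,d\mu\Big|\le C\e .
\end{equation}
Since $|E|=|W|$, we have $\tau\le1$ and $\int\!\int_0^1J\,dt\,d\mu=|W|$. Also
\[
\int_0^1\bar J\,dt=\frac{1-e_+^N}{N(1-e)}\le\frac{1+e}N+C(e^2+\kappa_-^n).
\]
When we integrate this over $\partial E$, the terms of order $\delta$ cancel by \eqref{eqn:e}. Thus
\begin{equation}\label{eqn:HK}
\int\!\!\int_0^1(\bar J-J)\,dt\,d\mu\le C\e .
\end{equation}

\emph{Step 2.} Let $\theta_0<1/4$ be a small number, to be fixed at the end. Constants $C'$ may depend on $\theta_0$, while constants $C$ do not. By \eqref{eqn:HK} there is $\theta\in(\theta_0,2\theta_0)$ such that $s:=1-\theta$ satisfies \eqref{eqn:coarea} and
\begin{equation}\label{eqn:slice}
\int(\bar J-J)(x,s)\,d\mu\le C'\e .
\end{equation}
Let $F:=F_s$. By convexity, $\bar J\ge(1-t)^n+nt(1-t)^{n-1}e$ for $t<1$. Integrating over $s<t<1$ and using \eqref{eqn:e} and \eqref{eqn:HK}, we get
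\[
|F|\ge\frac{P(E)\theta^N}N-\delta\Big(\theta^n-\frac nN\theta^N\Big)-C\e=|W|\theta^N-\delta s\theta^n-C\e .
\]
By Taylor's formula, $\bar J(x,s)\le\theta^n+ns\theta^{n-1}e+C'(e^2+\kappa_-^n)$. So \eqref{eqn:coarea} gives
\[
P(F)\le(N|W|+\delta)\theta^n-n\delta s\theta^{n-1}+C'\e .
\]
Take $\delta_0$ small in terms of $\theta_0$. Then $|F|\ge|W|\theta^N/2$. Since $I'(|W|\theta^N)=n/\theta$ and $\delta^2\le\e$, the last two displays yield
\[
\delta(F)\le\theta^n\delta+C'\e .
\]

If $y,y'\in F$, then $y+sW$ and $y'+sW$ lie in $E$. Their union has volume at least $s^N|W|+C^{-1}\min\{1,|y-y'|\}$, as one sees by slicing parallel to $y-y'$. Since $|E|=|W|$, we get $\diam F\le C\theta$ when $\theta_0$ is small. We can thus apply Proposition~\ref{prop:wulff} to $F$, dilated by a factor comparable to $1/\theta$. It gives a point, which we take as the origin, such that
\begin{equation}\label{eqn:q}
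\int_{\partial E}q(x)J(x,s)\,d\mu=\int_{\partial^*F}(G_0-H_0)\,d\mu\le C\theta\,\delta(F)\le C\theta^{n+1}\delta+C'\e .
\end{equation}
Here $q(x):=\phi^\circ(x-sz)-(H_0(x)-s)\ge0$ for $x\in\partial E$.

\emph{Step 3.} On $\partial E$, the triangle inequality gives $G_0-H_0\le q$, and we also have $G_0\ge H_0\ge s-q$. Considering the cases $q\le1/4$ and $q>1/4$ separately, we find
\[
0\le1-H_0/G_0\le C\min\{1,q\}.
\]
The field $x/\phi^\circ$ has divergence $n/\phi^\circ$, and $\int_En/\phi^\circ\,dx\le\int_Wn/\phi^\circ\,dx=N|W|$ because $|E|=|W|$. Therefore
\[
\delta\le\int_{\partial E}(1-H_0/G_0)\,d\mu\le C\int_{\partial E}\min\{1,q\}\,d\mu .
\]
Where $J(x,s)<\theta^n/2$, either $|e|\ge1/C'$ or $(\bar J-J)(x,s)\ge\theta^n/4$. This set has measure at most $C'\e$, by \eqref{eqn:e} and \eqref{eqn:slice}. Using \eqref{eqn:q} on its complement, we arrive at
\[
\delta\le C\theta_0\,\delta+C'\big((\delta\cD^+)^{1/2}+\delta^{3/2}\big).
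\]
We conclude by choosing first $\theta_0$ and then $\delta_0$ small.
\end{proof}

The next lemma removes the smallness assumption for star-shaped sets. It is close to the bubbling theorems of \cite{JN23,San26}, but its hypotheses are different and we include a proof.

\begin{lem}\label{lem:cpt}
Let $\phi_j$ be elliptic anisotropies with the same bound $M$, and let $E_j\in\cS_0(r,R)$ be smooth. If $\cD_j^+(E_j,\lam_j)\to0$, then $\delta_j(E_j)\to0$.
\end{lem}

\begin{proof}
By \eqref{eqn:lam}, $\lam_j$ eventually lies between two positive constants. After a dilation we may assume that $\lam_j=n$. Along a subsequence, $\phi_j\to\phi$, $E_j\to E$, and $d_j\to d$ uniformly. The limit $\phi$ need not be elliptic. By \eqref{eqn:lam}, $P_j(E_j)\to N|E|$, so it suffices to show that $|E|=|W|$.

The functions $\tau_j$ are uniformly bounded, and \eqref{eqn:amgm} gives $J_j\le(1-t)_+^n+C(|e_j|+(e_j)_+^n)$. The integral of the last term tends to zero. Hence, for $0<s<1$,
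\begin{equation}\label{eqn:lim}
|\{d>s\}|\le(1-s)^N|E|,\qquad N|E_j|\le\int\big(1-(1-\tau_j)_+^N\big)\,d\mu_j+o(1).
\end{equation}
The second inequality shows that $\mu_j(\{\tau_j<s\})\to0$. Normal segments with $\tau_j\ge s$ lie in $\{d_j\ge s\}+sW_j$, and the other segments fill a volume $o(1)$. So $E\subset\{d\ge s\}+sW$. Letting $s\to1$, we get $E\subset Z+W$, where $Z:=\{d\ge1\}$.

On the other hand, $Z+(1-s)\inte W\subset\{d>s\}$. For $s$ near $1$, \eqref{eqn:lim} shows that $Z$ is finite and $\#Z\,|W|\le|E|$. Since $E\subset Z+W$, equality holds and the sets $a+\inte W$, $a\in Z$, are disjoint. By \eqref{eqn:lim} again, the open set $\{d>s\}$ lies in $Z+(1-s)W$ for every $s\in(0,1)$. Thus $E=Z+\inte W$. As $E$ is connected, $\#Z=1$.
\end{proof}

\subsection{Removing the negative curvature}
For $N\ge4$ the term $\int\kappa_-^n\,d\mu$ is not controlled by $\cD$. We remove it by passing to the outward minimizing hull.

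\begin{lem}\label{lem:hull}
Let $E\in\cS_0(r,R)$ be smooth. There is a set $E^*\in\cS_0(r,M^2R)$ containing $E$, with boundary of class $W^{2,p}$ for all $p<\infty$, whose curvature $\kappa^*$ is nonnegative and vanishes on $\partial E^*\setminus\partial E$.
\end{lem}

\begin{proof}
Minimize $P$ among bounded sets that contain $E$. The field $x/\phi^\circ$ shows that intersecting a set with $MRW$ strictly lowers $P$, unless only a null set is removed. So minimizers exist and lie in $MRW$. By the submodularity of $P$, there is a largest minimizer $E^*$, and it depends monotonically on $E$. The map $E\mapsto E^*$ also commutes with translations and dilations. Hence every contracting homothety centered in $B_r$ maps $E^*$ into itself, and $E^*$ has a representative in $\cS_0(r,M^2R)$.

Extend $z$ to a smooth field on $\R^N$ with values in $W$, and let $K$ bound its divergence on $E$. For every bounded $F$,
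\[
P(E^*)\le P(F\cup E)\le P(F)+P(E)-P(F\cap E)\le P(F)+K|E^*\setminus F| .
\]
Thus $\partial E^*$ is locally a Lipschitz graph whose distributional curvature lies in $[0,K]$. This curvature vanishes away from $\partial E$. The De Giorgi--Nash and Calder\'on--Zygmund estimates give the $W^{2,p}$ regularity.
\end{proof}

\textbf{Proof of Theorem~\ref{THM:3}.}
The deficit is bounded on $\cS(r,M^2R)$. So Lemma~\ref{lem:cpt} and Proposition~\ref{prop:small}, after a dilation, give $\delta\le C\cD^+$ for all smooth sets in this class. Let $E\in\cS_0(r,R)$, and let $\gamma$ and $\gamma_*$ be the gauges of $E$ and $E^*$. The gauges $\gamma_*^{[k]}$ converge to $\gamma_*$ in $W^{2,p}(\Sn)$. Since $\kappa^*\ge0$, we obtain in the limit
\begin{equation}\label{eqn:hull}
\delta(E^*)\le C\cD(E^*,\lam).
\end{equation}

We may assume that $\cD:=\cD(E,\lam)$ is small. Then $1/C\le\lam\le C$ by \eqref{eqn:lam}. Let $U:=\Sn\cap\{\gamma_*<\gamma\}$, and regard $\kappa$ and $\kappa^*$ as functions on $\Sn$. On $\Sn\setminus U$ the two gauges agree a.e., together with their first and second derivatives. Therefore
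\begin{equation}\label{eqn:U}
\delta(E)\le\delta(E^*)+C\cH^n(U),\qquad\cD(E^*,\lam)\le\cD+C\cH^n(U).
\end{equation}
The fields $X:=D\phi(D\gamma)$ and $X_*:=D\phi(D\gamma_*)$ are homogeneous of degree zero. Their divergences in $\R^N$ equal $\kappa/\gamma$ and $\kappa^*/\gamma_*$ on $\Sn$. The field $\gamma_*^{-n}(X-X_*)$ has the same flux through all spheres centered at $0$, so its divergence has integral zero over $\Sn$. This gives
\[
\int_U\frac{\kappa}{\gamma\,\gamma_*^{n}}=\int_{\Sn}\gamma_*^{-n}\dv(X-X_*)=n\int_{\Sn}\gamma_*^{-N}\big(X\cdot D\gamma_*-\phi(D\gamma_*)\big)\le0 .
\]
Hence $\cH^n(U)\le C\int_U|\kappa-\lam|\le C(\cH^n(U)\,\cD)^{1/2}$, that is, $\cH^n(U)\le C\cD$. We conclude by \eqref{eqn:hull} and \eqref{eqn:U}.
\hfill$\Box$

\section{The proof of Theorem~\ref{THM:1}}\label{sec:exi}

Choose smooth sets $\Om_0^k\to\Om_0$ that satisfy \eqref{refl} in case (i) and are convex in case (ii). In case (i) one can take regular superlevel sets of $\chi_{\Om_0}*\eta$, with $\eta$ a radially decreasing mollifier. Indeed, \eqref{refl} is an inequality between $\chi_{\Om_0}$ and its mirror image on a half-space, and this convolution preserves it.

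As in \cite{KK20}, we penalize the volume. Let $\Om^k_t$ be the smooth flow for $(\phi_k,\psi_k)$ with forcing
\[
\lam_k(t):=k\big(|\Om^k_0|-|\Om_t^k|\big),\qquad\Lam_k(t):=\int_0^t\lam_k\,dt' .
\]
It exists for a short time, since the nonlocal term has order zero. Put $\cD_k(t):=\cD_k(\Om^k_t,\lam_k(t))$.

\begin{prop}\label{prop:approx}
For large $k$ the flow $\Om^k_t$ is smooth for all $t\ge0$ and stays in $\cS(r,R)$, with $r,R$ as in Theorem~\ref{THM:1}. In case {\rm(i)} it stays in $\cS_0(r,R)$ and satisfies \eqref{refl}. Moreover,
\begin{gather}
\big||\Om_t^k|-|\Om_0^k|\big|\le Ck^{-1/2},\qquad\int_t^{t+1}\lam_k^2\,dt'\le C,\label{eqn:vol}\\
P_k(\Om^k_t)\le I_k(|\Om_0^k|)+Ce^{-t/C}+\frac Ck,\qquad\int_t^\infty\cD_k\,dt'\le Ce^{-t/C}+\frac Ck.\label{eqn:decay}
\end{gather}
\end{prop}

\begin{proof}
The energy $\cG_k(t):=P_k(\Om^k_t)-I_k(|\Om^k_0|)+\lam_k^2/(2k)$ satisfies
\begin{equation}\label{eqn:energy}
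\cG_k'=-\int_{\partial\Om_t^k}\psi_k\,(\kappa-\lam_k)^2\le-M^{-2}\cD_k .
\end{equation}
We have $\cG_k(0)\le C$, by Theorem~\ref{thm:star} and \eqref{eqn:gauge} or by convexity. Hence $P_k(\Om_t^k)\le C$ and $|\lam_k|\le C\sqrt k$. This is the first bound in \eqref{eqn:vol}.

In case (i), the flow with any continuous forcing preserves \eqref{refl} \cite[Proposition 4.1]{KKP22}. For large $k$ it also preserves \eqref{volume}, so Theorem~\ref{thm:star} applies. In case (ii), the flow preserves convexity. This is \cite[Theorem 3.1]{GGIS91} for constant forcing, and the general case follows by piecewise constant approximation. The bounds on volume and perimeter then control the inradius and the diameter. In both cases $\Om^k_t\in\cS(r,R)$. As $\lam_k$ is bounded for fixed $k$, the flow continues for all times as in the proof of Proposition~\ref{prop:short}.

By \eqref{eqn:lam}, $\lam_k^2\le C(1+\cD_k)$. Also $\cG_k=\delta_k(\Om^k_t)+\lam_k^2/(2k)+O(|\lam_k|/k)$. Theorem~\ref{THM:3} therefore gives
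\[
-C/k\le\cG_k\le C\cD_k+C/k .
\]
With \eqref{eqn:energy}, this yields $\cG_k\le Ce^{-t/C}+C/k$. Now \eqref{eqn:decay} and the second bound in \eqref{eqn:vol} follow.
\end{proof}

\textbf{Proof of Theorem~\ref{THM:1}.}
By \eqref{eqn:vol}, along a subsequence $\Lam_k\to\Lam$ locally uniformly and weakly in $H^1_{\rm loc}$. Let $s<t\le s+1$, and apply \eqref{eqn:equi} to the level set solution that starts from $\Om^k_s$. It shows that $\Om^k_t\triangle\Om_s^k$ lies within distance $C|t-s|^{1/2}$ of $\partial\Om_s^k$. By the cone property,
\begin{equation}\label{eqn:holder}
d_H(\partial\Om^k_t,\partial\Om_s^k)\le C|t-s|^{1/2}.
\end{equation}
Along a further subsequence, $\Om_t^k\to\Om_t$ in $\cS(r,R)$ for every $t$. The limit satisfies \eqref{eqn:holder}, and also \eqref{refl} in case (i). By \eqref{eqn:vol}, $|\Om_t|=|\Om_0|$.

The function $u_0$ describes $\Om_0$. By \eqref{eqn:vol}, Proposition~\ref{prop:fat} applies on every time interval shorter than a fixed length. By iteration, $u^\Lam(\cdot,t)$ describes $\Om_t$ for all $t$. Thus $((\Om_t),\Lam)$ is a non-fattening solution.

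For $t\le t'\le t+1$ we have $|\Om^k_{t'}\triangle\Om^k_t|\le\int_t^{t'}\!\int|V|\le C(\int_t^\infty\cD_k)^{1/2}$. By \eqref{eqn:decay} and the lower semicontinuity of the perimeter,
\[
|\Om_{t'}\triangle\Om_t|+\delta(\Om_t)\le Ce^{-t/C}.
\]
So $\Om_t$ converges exponentially in $L^1$ to a set with zero deficit. This set is a Wulff shape $x_\infty+\ell W$, and \eqref{eqn:haus} gives the Hausdorff estimate in (b). That estimate also extends \eqref{eqn:holder} to all $s,t$ for the limit flow. Finally, \eqref{eqn:lam}, \eqref{eqn:vol}, \eqref{eqn:decay} and the Wulff inequality give
\[
|\lam_k(t)-n/\ell|\le C\cD_k(t)^{1/2}+Ce^{-t/C}+o(1)\qquad\text{as }k\to\infty,
\]
uniformly in $t$. Hence $\int_t^{t+1}|\lam-n/\ell|^2\le Ce^{-t/C}$, and summation completes the proof.
\hfill$\Box$

\begin{remark}\label{rem:local}
Let $\Om_0=\{\gamma<1\}\in\cS_0(r,R)$ be arbitrary, and take $\Om^k_0=\{\gamma^{[k]}<1\}$. As long as $\int_0^t(1+|\lam_k|)\le c_0$, Proposition~\ref{prop:short} keeps $\Om^k_t$ uniformly star-shaped. Then \eqref{eqn:lam} and \eqref{eqn:energy} give $\int_0^t\lam_k^2\le C$, so this situation lasts for a time $T>0$ independent of $k$. The first two paragraphs of the proof above then give a non-fattening solution on $[0,T)$ with $\Lam\in H^1$.
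\end{remark}

\section{The proof of Theorem~\ref{THM:2}}\label{sec:uni}

In this section $L\phi-\psi$ is convex, and $C$ may depend on $L$. Suppose that $|\tL-\Lam|$ has stayed below $m$ and that $\tL-\Lam$ now equals $m$. By Lemma~\ref{lem:barrier}, $\tOm_t$ contains the set obtained by eroding the initial set by $mW_\psi$, flowing with forcing $\Lam'$, and adding $2mW_\psi$. We will show that the first two operations lose a volume of about $mP_\psi$, while the last gains about $2mP_\psi$. This is incompatible with the volume constraint.

\begin{lem}\label{lem:mass}
In the setting of Proposition~\ref{prop:short}, suppose also that $\int_{t_0}^{t_1}\lam^2\,dt\le1$. Then $|E_{t_1}\triangle E_{t_0}|\le C(t_1-t_0)^{1/2}$. Moreover, if $\cL w=0$ and $|w(\cdot,t_0)|\le1$, then
\[
\Big|\int_{\partial E_{t_1}}w-\int_{\partial E_{t_0}}w\Big|\le C\Big(P(E_{t_0})-P(E_{t_1})+C\int_{t_0}^{t_1}(1+\lam^2)\,dt\Big).
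\]
\end{lem}

\begin{proof}
We have $\frac d{dt}P(E_t)=\int\psi\kappa(\lam-\kappa)\le-C^{-1}\int\kappa^2+C\lam^2$. This bounds $\iint V^2$ and gives the first claim.

Let $\kappa_\psi:=\tr(D^2\psi\,B)$. The tangential part of $D\psi$ has divergence $\kappa_\psi-\psi\tr B$. Using $\cL w=0$, integration by parts and \eqref{eqn:Jf}, we find
\[
\frac d{dt}\int_{\partial E_t}w=\int_{\partial E_t}\big(D_tw+wV\tr B\big)=\int_{\partial E_t}w\big(\tr(AB\,D^2\psi\,B)+(\lam-\kappa)\kappa_\psi\big).
\]
Since $0\le D^2\psi\le LA$ and $Q=|A^{1/2}BA^{1/2}|^2$, we have $0\le\tr(AB\,D^2\psi\,B)\le LQ$ and $\kappa_\psi^2\le nL^2Q$. By \eqref{eqn:mink} and $h\ge r/(4M^2)$, we have $\int Q\le C\int(1+\kappa^2)$. Since $|w|\le C$, the derivative above is at most $C\int(1+\lam^2+\kappa^2)$ in absolute value. It remains to integrate in time.
\end{proof}

The next lemma replaces the parallel sets of $E$ by sets whose perimeter is close to $P(E)$.

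\begin{lem}\label{lem:layer}
Let $E=\{\gamma<1\}\in\cS_0(r,R)$, let $\eta>0$ be small, and let $m>0$ be small in terms of $\eta$ and $E$. There is a one-homogeneous, $C\eta$-Lipschitz function $\zeta$ with $0\le\zeta\le Cm|x|$ such that the sets $E^s:=\{\gamma-s\zeta<1\}$ satisfy
\[
\overline{E^{-1}}+mW_\psi\subset E,\qquad\overline E+mW_\psi\subset E^1,\qquad\big||E^{\pm1}|-|E|\big|\le m\big(P_\psi(E)+C\sqrt\eta\big).
\]
\end{lem}

\begin{proof}
Define
\begin{align*}
f_m(x)&:=\frac1m\max_{y\in W_\psi}\max\{\gamma(x+my)-\gamma(x),\ \gamma(x)-\gamma(x-my)\}\in[0,M/r],\\
g_m(x)&:=\sqrt\eta+\sup_{x'}\Big(f_m(x')-\frac\eta m|x-x'|\Big).
\end{align*}
Let $\zeta$ be the one-homogeneous function that equals $mg_m$ on $\partial E$. Since $g_m$ is bounded and $(\eta/m)$-Lipschitz, $\zeta$ has the stated bounds when $m\le\eta$.

Let $x'\in\partial E^{\pm1}$ and $x:=x'/\gamma(x')\in\partial E$. Then $\gamma(x')=(1\mp mg_m(x))^{-1}$ and $|x-x'|\le Cm$. Hence
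\[
|\gamma(x')-1|\ge mg_m(x)-Cm^2\ge m\big(f_m(x')+\sqrt\eta-C\eta\big)>mf_m(x').
\]
So $x'+mW_\psi\subset E$ if $x'\in\partial E^{-1}$, and $x'-mW_\psi$ is disjoint from $\overline E$ if $x'\in\partial E^1$. The two inclusions follow, because $E$ is star-shaped with respect to all points of $\pm mW_\psi$.

Only points with $|x-x'|\le Cm/\eta$ matter in the definition of $g_m(x)$. So $g_m\to\sqrt\eta+\psi(D\gamma)$ as $m\to0$ wherever $\gamma$ is differentiable, which is $\cH^n$-a.e. on $\partial E$. Now $|E^{\pm1}|=\frac1N\int_{\partial E}(1\mp mg_m)^{-N}x\cdot\nu$ and $\psi(D\gamma)\,x\cdot\nu=\psi(\nu)$. Dominated convergence gives the volume estimate.
\end{proof}

\textbf{Proof of Theorem~\ref{THM:2}.}
It suffices to prove that $\tL=\Lam$. If this fails, let $[0,t_0]$ be the largest interval on which they agree, and let $E:=\Om_{t_0}$. After a translation, $E=\{\gamma<1\}\in\cS_0(r,R)$. By \eqref{eqn:equi}, $u^\tL(\cdot,t_0)$ describes $E$. There are times $t_j\downarrow t_0$ such that
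\[
m_j:=|\tL-\Lam|(t_j)=\max_{[t_0,t_j]}|\tL-\Lam|>0,\qquad m_j\to0 .
\]

\emph{Step 1.} Fix a small $\eta$. For large $j$, take $\zeta$ and $E^s$ from Lemma~\ref{lem:layer} with $m=m_j$. Choose smooth $\Lam_k\to\Lam$ in $H^1(t_0,t_j)$. For $|s|\le1$ let $E^{k,s}_t$ be the smooth flow for $(\phi_k,\psi_k)$ with forcing $\Lam_k'$ and
\[
E^{k,s}_{t_0}=\{\gamma^{[k]}-s\zeta^{[k]}<1\}\in\cS_0(r/2,2R).
\]
The statements that follow hold uniformly in $s$, for $j$ large in terms of $\eta$ and $k$ large in terms of $j$.

Proposition~\ref{prop:short} and Lemma~\ref{lem:mass} apply on $[t_0,t_j]$, and $\int_{t_0}^{t_j}(1+|\Lam_k'|^2)\,dt\le\eta$. By \eqref{eqn:gauge}, $P_k(E^{k,s}_{t_0})\le P(E)+C\eta$. By Lemma~\ref{lem:mass}, $|E^{k,s}_{t_j}\triangle E|\le Cm_j+C(t_j-t_0)^{1/2}$. Hence $P_k(E^{k,s}_{t_j})\ge P(E)-\eta$, by lower semicontinuity.

The normal velocity $w$ with respect to $s$ satisfies $|w(\cdot,t_0)|\le Cm_j$ and $\int w=\frac d{ds}|E^{k,s}_t|$. So Lemma~\ref{lem:mass} gives
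\[
\Big|\frac d{ds}|E^{k,s}_{t_j}|-\frac d{ds}|E^{k,s}_{t_0}|\Big|\le C\eta\,m_j .
\]
By Proposition~\ref{prop:fat}, $|E^{k,0}_{t_j}|\to|\Om_{t_j}|=|E|$. Let $F_j^\pm$ be subsequential limits of $E^{k,\pm1}_{t_j}$ as $k\to\infty$. We integrate in $s$, use Lemma~\ref{lem:layer}, and fix $\eta$ small enough. This yields
\begin{equation}\label{eqn:F}
\big||F^\pm_j|-|E|\big|\le\tfrac32m_jP_\psi(E)\quad\text{for large }j,\qquad F^\pm_j\to E\quad\text{in }L^1 .
\end{equation}

\emph{Step 2.} Suppose that $U_j\to E$ in $L^1$ and $U_j+2m_jW_\psi\subset U_j'$. Then
\begin{equation}\label{eqn:gain}
\liminf_{j\to\infty}\frac{|U_j'|-|U_j|}{m_j}\ge2P_\psi(E).
\end{equation}
Indeed, let $X\in C^1_c(\R^N;W_\psi)$. The image of $U_j$ under $x\mapsto x+2m_jX(x)$ lies in $U_j'$ and has volume $|U_j|+2m_j\int_E\dv X\,dx+o(m_j)$. Taking the supremum over $X$ gives \eqref{eqn:gain}.

Suppose first that $(\tL-\Lam)(t_j)=m_j$ for infinitely many $j$. Lemma~\ref{lem:barrier}(a) with $b=\tL-\Lam+m_j$ gives $F^-_j+2m_jW_\psi\subset\tOm_{t_j}$. Since $|\tOm_{t_j}|=|E|$, \eqref{eqn:gain} contradicts \eqref{eqn:F}.

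Otherwise $(\tL-\Lam)(t_j)=-m_j$ for large $j$. Lemma~\ref{lem:barrier}(b) with $b=\tL-\Lam-m_j$ shows that $\tOm_{t_j}$ is disjoint from $(F_j^+)^c-2m_jW_\psi$. This means that $\tOm_{t_j}+2m_jW_\psi\subset F^+_j$. As $|\tOm_{t_j}|=|E|$, it follows that $\tOm_{t_j}\to E$ in $L^1$. Again \eqref{eqn:gain} contradicts \eqref{eqn:F}.
\hfill$\Box$

\appendix

\section{Comparison of the geometric hypotheses}\label{app}

In \cite{KKP22} it is assumed that $\cP\setminus\Pi$ spans $\R^N$ for every hyperplane $\Pi$ through the origin. This forces $\cP$ to be irreducible, since otherwise $\Pi$ could contain one of its components. The volume condition there is \eqref{volume} with $\K_*$ replaced by
\[
\K=\sigma_1^{-1}\sigma\big(1+\sigma\sigma_3^{-1}(1+\sigma_1^{-1})\big).
\]
We need two properties that are immediate from the definitions in \cite[Section 2.1]{KKP22}. First, $\sigma_1\le c$, where $c$ is the largest inner product of two distinct roots. Second, if $\alpha_i$ are the simple roots, then the simplex with vertices $0,\alpha_1,\dots,\alpha_N$ contains the ball of radius $\sigma_3$ centered at $\frac1{2N}\sum\alpha_i$.

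\begin{lem}
$\K_*<\K$.
\end{lem}

\begin{proof}
Let $\beta$ be the largest length in the basis dual to $(\alpha_i)$, so that $\beta^2$ is the largest diagonal entry of the inverse Gram matrix. Then $\sigma_3\le1/(2N\beta)$. Since $\sigma\ge1$,
\[
\K\ge\sigma(1+2N\Theta),\quad\Theta:=\frac{1+c}{c^2}\,\beta\sigma,\qquad\K_*\le\tfrac83(N-1)(2N+3)\sigma\le\tfrac{50}9N^2\sigma .
\]
If $N=2$, then $\beta=(1-c^2)^{-1/2}$ and $\Theta\ge2c^{-3/2}(1-c^2)^{-1/2}>4.6$. So $\K>19\sigma>\K_*$. If $N\ge3$, it suffices to check that $\Theta\ge25N/9$. This follows from the classification \cite{Hum90} and the values below.
\[
\begin{array}{c|cccccc}
 & A_N & D_N\ (N\ge4) & B_N & E_6,\,E_7,\,E_8 & F_4 & H_3,\,H_4\\ \hline
c & 1/2 & 1/2 & 1/\sqrt2 & 1/2 & 1/\sqrt2 & \cos(\pi/5)\\
\beta^2\ge & N/2 & N & 2(N-1) & 12,\,24,\,60 & 12 & 10,\,80\\
\sigma^2\ge & N/2 & N/2 & N/2 & 1 & 1 & 1
\end{array}
\]
For the last row, test the definition of $\sigma$ with the longest dual basis vector in type $A_N$, and with $(1,\dots,1)/\sqrt2$ in types $B_N$ and $D_N$.
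\end{proof}

\end{document}
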